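\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Op}{\mathfrak{Op}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{On spectral continuity for magnetic pseudodifferential operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Athmouni, M\u antoiu and Purice that the spectrum of an elliptic magnetic pseudodifferential operator depends continuously on the symbol and on the magnetic field. The proof compares two resolvents by means of $2^n$ multiplication operators, and it also gives a H\"older estimate.
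\end{abstract}

\section{Introduction and main result}

The spectrum of a magnetic Schr\"odinger operator is known to move continuously when a bounded magnetic field is varied \cite{AS,Ne,If}. Athmouni, M\u antoiu and Purice \cite{AMP} extended this to elliptic symbols of any positive order, allowing the symbol to vary together with the field. Our purpose is to derive their theorem, in full, from a direct estimate on kernels.

There are two obstacles. However close two fields are, the difference of their vector potentials is in general unbounded. Moreover, the Hamiltonians are unbounded, and their domains change with the field. For the first obstacle we use a classical remedy: on a cube, a change of gauge makes the difference of the potentials small. A single gauge does this on a whole array of well separated cubes, and $2^n$ such arrays cover $\R^n$. For the second, we write the resulting error as an operator quantized with the \emph{unperturbed} potential. It is then controlled by the graph norm of one fixed Hamiltonian, so no elliptic estimate uniform in the parameter is needed.

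We first recall the quantization of \cite{MP}. Let $\X=\R^n$ and $\Xi=\X\times\X^*$. A \emph{magnetic field} is a real closed $2$-form $B$ with components in $BC^\infty(\X)$. A \emph{vector potential} for it is a real $1$-form $A$ with $B_{jk}=\partial_jA_k-\partial_kA_j$. For a symbol $f$ on $\Xi$, the operator $\Op^A(f)$ has the distribution kernel $\lambda^AK_f$, where
\begin{equation}\label{kernel}
\lambda^A(x,y):=e^{-i\int_{[x,y]}A},\qquad
K_f(x,y):=(2\pi)^{-n}\int_{\X^*}e^{i(x-y)\cdot\xi}f\Big(\frac{x+y}{2},\xi\Big)\,d\xi .
\end{equation}
Replacing $A$ by $A+d\varphi$ conjugates $\Op^A(f)$ by $e^{i\varphi}$ and leaves the spectrum unchanged. We may therefore use throughout the transversal gauge $A_k(x)=\sum_jx_j\int_0^1sB_{jk}(sx)\,ds$, which is smooth and has polynomially bounded derivatives.

Fix $m>0$ and write $\jb\xi=(1+|\xi|^2)^{1/2}$. The Fr\'echet topologies of the symbol class $S^m_1(\Xi)$ and of the space of fields are given by the norms
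\[
|f|_N:=\max_{|a|,|\alpha|\le N}\sup_{\Xi}\,\jb\xi^{|\alpha|-m}\big|\partial_x^a\partial_\xi^\alpha f\big|,
\qquad
\|B\|_N:=\max_{j,k}\max_{|a|\le N}\sup_\X|\partial^aB_{jk}| .
\]
A symbol $f\in S^m_1(\Xi)$ is \emph{elliptic} if there are $c,r>0$ such that $|f(x,\xi)|\ge c\jb\xi^m$ whenever $|\xi|\ge r$. Let $I\subset\R$ be a compact interval.

\begin{hypothesis}\label{hyp-h}
The symbols $h^\ep\in S^m_1(\Xi)$, $\ep\in I$, are real and elliptic, and $\ep\mapsto h^\ep$ is continuous in $S^m_1(\Xi)$.
\end{hypothesis}

\begin{hypothesis}\label{hyp-B}
The components of the magnetic fields $B^\ep$, $\ep\in I$, depend continuously on $\ep$ in $BC^\infty(\X)$.
\end{hypothesis}

Apart from textbook analysis, we use only the following result. It concerns one fixed field, and it is the result by which the Hamiltonians are defined in \cite{AMP}.

\begin{theorem}[{\cite[Theorem 5.1]{IMP}}]\label{sa}
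Let $A$ be as above and let $f\in S^m_1(\Xi)$ be real and elliptic, with $m>0$. Then $\Op^A(f)$ is essentially self-adjoint on $\mathcal S(\X)$ in $L^2(\X)$. The domain of its closure is the magnetic Sobolev space $\mathcal H^m_A$, which does not depend on $f$.
\end{theorem}

We keep the notation $\Op^A(f)$ for the closure. By the closed graph theorem it maps $\mathcal S(\X)$ continuously into $L^2(\X)$, so $C_c^\infty(\X)$ is a core as well.

\begin{definition}
Let $\sigma^\ep$, $\ep\in I$, be closed subsets of $\R$ and let $\ep_0\in I$.
\begin{enumerate}
\item The family is \emph{outer continuous} at $\ep_0$ if each compact set disjoint from $\sigma^{\ep_0}$ is disjoint from $\sigma^\ep$ for all $\ep$ near $\ep_0$.
\item It is \emph{inner continuous} at $\ep_0$ if each open set that meets $\sigma^{\ep_0}$ meets $\sigma^\ep$ for all $\ep$ near $\ep_0$.
\end{enumerate}
\end{definition}

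\begin{theorem}[\cite{AMP}]\label{main}
Assume Hypotheses \ref{hyp-h} and \ref{hyp-B}, and let $A^\ep$ be any vector potential for $B^\ep$. Then the spectra $\sigma^\ep$ of the operators $H^\ep:=\Op^{A^\ep}(h^\ep)$ are outer and inner continuous at every point of $I$.
\end{theorem}

The common lower bound on the symbols assumed in \cite{AMP} will not be used. For the conclusion at $\ep_0$, continuity of the data at $\ep_0$ suffices.

The proof relates to earlier work as follows.
\begin{itemize}
\item In \cite{AMP} the symbol of the resolvent is constructed through oscillatory integral estimates, uniform in $\ep$, for the magnetic Moyal product. It is then placed in a field of twisted crossed products, to which Rieffel's results \cite{Ri} apply. None of these steps occurs here. Accordingly, we do not recover the affiliation result of \cite{AMP}.

\item The closest work is that of Cornean and Purice \cite{CP}, which builds on Nenciu's gauge covariant perturbation theory \cite{Ne,Ne2}; see also the cut-off argument of \cite{AMS}. We take from \cite{CP} the quadratic partition of unity at the scale $\|B'-B\|^{-1/2}$, the local phases, and the splitting of the error into a flux term and a commutator term. There these tools are applied to bounded integral operators. Elliptic operators, with a fixed symbol and a field $B_0+\ep\mathfrak b$, are reached by showing that their resolvents are such operators. This requires the symbolic description of resolvents in \cite{IMP2} and a comparison of two Moyal products. Bounded operators of order zero are treated in \cite{CGSS}. Our simplification is to localize the unbounded operator itself, and to measure the error in a single graph norm.

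\item The auxiliary devices are familiar. Sorting cubes into finitely many separated families is the idea behind finite asymptotic dimension (see \cite{HS} for its use in operator theory). Proposition \ref{abstract} is a variant of the comparison of spectra through identification operators \cite{Po}. Splitting a kernel near and away from the diagonal, and obtaining symbol bounds from Baire's theorem, are standard; both are used for magnetic operators in \cite{NPT}.
\end{itemize}

Section 2 contains a Hilbert space inequality and reduces Theorem \ref{main} to a quantitative statement, Theorem \ref{quant}. Section 3 gives a relative bound for a fixed field. In Section 4 we construct the gauges and prove Theorem \ref{quant}.

\section{The abstract part of the argument}

We write $\dH$ for the Hausdorff distance between compact subsets of $\mathbb C$.

\begin{proposition}\label{abstract}
Let $R,R'$ be bounded normal operators on a Hilbert space. Let $W_1,\dots,W_p$ be bounded operators such that
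\[
\sum_jW_j^*W_j=\sum_jW_jW_j^*=1,\qquad \|R'W_j-W_jR\|\le\eta\quad(1\le j\le p).
\]
Then $\dH\big(\sigma(R),\sigma(R')\big)\le\sqrt p\,\eta$.
\end{proposition}

\begin{proof}
A normal operator $T$ satisfies $\dist(z,\sigma(T))=\inf_{\|u\|=1}\|(T-z)u\|$. Since $\sum_j\|W_jw\|^2=\|w\|^2$ for all $w$, every unit vector $u$ gives
\[
\dist(z,\sigma(R'))\le\Big(\sum_j\|(R'-z)W_ju\|^2\Big)^{1/2}\le\|(R-z)u\|+\sqrt p\,\eta .
\]
Hence $\dist(z,\sigma(R'))\le\sqrt p\,\eta$ for $z\in\sigma(R)$. Taking adjoints shows that the assumptions also hold with $(R'^*,R^*,W_j^*)$ in place of $(R,R',W_j)$. This gives the same bound with the two spectra exchanged.
\end{proof}

We shall use this proposition to prove the following estimate.

\begin{theorem}\label{quant}
Let $h\in S^m_1(\Xi)$ be real and elliptic, and let $B=dA$ be a magnetic field. There are $N$ and $C$ such that, for every real elliptic $h'\in S^m_1(\Xi)$ and every magnetic field $B'=dA'$, the resolvents $R:=(\Op^A(h)-i)^{-1}$ and $R':=(\Op^{A'}(h')-i)^{-1}$ satisfy
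\[
\dH\big(\sigma(R),\sigma(R')\big)\le C\Big(|h'-h|_N+\|B'-B\|_N^{1/2}\Big).
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
The map $\kappa(t):=(t-i)^{-1}$, with $\kappa(\infty):=0$, is a homeomorphism of $\R\cup\{\infty\}$ onto a circle of diameter $1$. The set $\Sigma^\ep:=\sigma\big((H^\ep-i)^{-1}\big)$ satisfies $\kappa(\sigma^\ep)\subset\Sigma^\ep\subset\kappa(\sigma^\ep)\cup\{0\}$. By Theorem \ref{quant}, $d(\ep):=\dH(\Sigma^\ep,\Sigma^{\ep_0})\to0$ as $\ep\to\ep_0$.

Let $K\subset\R$ be compact and disjoint from $\sigma^{\ep_0}$. If $K$ meets $\sigma^\ep$, then $d(\ep)\ge\dist(\kappa(K),\Sigma^{\ep_0})>0$. Next let $\mathcal O\subset\R$ be open and $t\in\mathcal O\cap\sigma^{\ep_0}$. If $\mathcal O$ misses $\sigma^\ep$, then $d(\ep)\ge\dist\big(\kappa(t),\kappa(\R\setminus\mathcal O)\cup\{0\}\big)>0$. Both lower bounds are independent of $\ep$, so neither case occurs for $\ep$ near $\ep_0$.
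\end{proof}

From now on $h$ and $B=dA$ are fixed. We put $H:=\Op^A(h)$ and $\|u\|_H:=\|(H-i)u\|\ge\|u\|$. Constants may depend on $n$, $m$, $h$, $B$ and on two fixed cut-off functions $\theta$ and $\chi_0$. They never depend on $h'$, $B'$ or on the scale $L$ of Section 4.

\section{A relative boundedness result}

\begin{lemma}\label{rel}
There are $N_0$ and $C$ such that
\[
\|\Op^A(f)u\|\le C\,|f|_{N_0}\|u\|_H\qquad\text{for all } f\in S^m_1(\Xi),\ u\in C_c^\infty(\X).
\]
\end{lemma}

\begin{proof}
If $f$ is real, then $h+tf$ is real and elliptic for some small $t>0$. By Theorem \ref{sa}, $\Op^A(h+tf)$ has the same domain as $H$, so it is $H$-bounded by the closed graph theorem. Subtracting $H$ gives $\|\Op^A(f)u\|\le C_f\|u\|_H$. By linearity such a bound holds for complex $f$ too. Thus the continuous linear functionals
\[
f\mapsto\langle w,\Op^A(f)u\rangle,\qquad u,w\in C_c^\infty(\X),\quad\|u\|_H\le1,\quad\|w\|\le1,
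\]
are pointwise bounded on the Fr\'echet space $S^m_1(\Xi)$. By the Banach--Steinhaus theorem they are equicontinuous, which is the claim.
\end{proof}

We need the same bound when the kernel is multiplied by a function. For $M\in C^\infty(\X\times\X)$, let $\Op^A_M(f):C_c^\infty(\X)\to\mathcal D'(\X)$ be the operator with kernel $M\lambda^AK_f$, and set
\[
[M]_j:=\sup_{x,y}\frac{|M(x,y)|}{\jb{x-y}}+\max_{|\beta|\le j}\,\sup_{|x-y|\le1}|\partial_{x,y}^\beta M(x,y)| .
\]

\begin{lemma}\label{mult}
There are $N\ge N_0$ and $C$ such that, whenever $[M]_j<\infty$ for all $j$,
\[
\|\Op^A_M(f)u\|\le C\,[M]_N\,|f|_N\,\|u\|_H\qquad\text{for all } f\in S^m_1(\Xi),\ u\in C_c^\infty(\X).
\]
\end{lemma}

\begin{proof}
Write $q=(x+y)/2$ and $v=x-y$. Fix $\theta\in C_c^\infty(\{|v|<1\})$ equal to $1$ near $0$, and split $M=\theta(v)M+(1-\theta(v))M$.

\emph{Near the diagonal.} The Fourier transform in $v$ turns products into convolutions. Therefore $\theta(v)MK_f=K_g$, where
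\begin{align*}
g(q,\xi)&:=\int\mu(q,\zeta)\,f(q,\xi-\zeta)\,d\zeta,\\
\mu(q,\zeta)&:=(2\pi)^{-n}\int e^{-iv\cdot\zeta}\,\theta(v)\,M\Big(q+\frac v2,q-\frac v2\Big)\,dv .
\end{align*}
Given $j$, choose an integer $l$ with $2l>m+n+j+1$. Integration by parts gives $|\partial_q^a\mu|\le C_j[M]_{j+2l}\jb\zeta^{-2l}$ for $|a|\le j$. Peetre's inequality gives $\jb{\xi-\zeta}^{m-|\alpha|}\le C_j\jb\xi^{m-|\alpha|}\jb\zeta^{m+j}$ for $|\alpha|\le j$. Differentiating under the integral, we obtain
\[
|g|_j\le C_j\,[M]_{j+2l}\,|f|_j .
\]
In particular $g\in S^m_1(\Xi)$. Now take $j=N_0$, fix the corresponding $l$, and put $N:=N_0+2l$. Lemma \ref{rel} gives the required bound for $\Op^A(g)$.

\emph{Away from the diagonal.} We have $|v|^{2l}K_f=K_{(-\Delta_\xi)^lf}$. Since $m-2l<-n$, the right side is a function bounded by $C|f|_{2l}$. Hence
\[
\big|(1-\theta(v))M\lambda^AK_f\big|\le C\,[M]_0\,|f|_{2l}\,\jb v^{1-2l}.
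\]
The last factor is integrable, so by Young's inequality this kernel defines an operator on $L^2(\X)$ of norm at most $C[M]_N|f|_N$.
\end{proof}

\section{A finite family of local gauges}

Let $N$ be as in Lemma \ref{mult}. Let $h'$, $B'=dA'$, $R$ and $R'$ be as in Theorem \ref{quant}, and put $H':=\Op^{A'}(h')$ and $b:=B'-B$.

\begin{proposition}\label{gauge}
Suppose that $L\ge2$, $|h'-h|_N\le L^{-1}$ and $\|b\|_N\le L^{-2}$. Then there are $2^n$ smooth functions $W_\tau$ on $\X$ such that $\sum_\tau|W_\tau|^2=1$ and, as multiplication operators,
\[
\|R'W_\tau-W_\tau R\|\le C/L .
\]
\end{proposition}

\begin{proof}
\emph{The functions.} Take a smooth $10$-periodic function $\psi$ on $\R$ that is positive on $(-3,3)$ and zero on $[3,7]$, and put $\chi_0:=\psi\,\big(\psi^2+\psi(\cdot-5)^2\big)^{-1/2}$. Then $\chi_0^2+\chi_0(\cdot-5)^2=1$, so the functions
\[
\chi_\tau(x):=\prod_{j=1}^n\chi_0(x_j/L-\tau_j),\qquad\tau\in\{0,5\}^n,
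\]
satisfy $\sum_\tau\chi_\tau^2=1$. Fix $\tau$ and drop it from the notation. The support of $\chi$ is the union of the cubes $c+[-3L,3L]^n$ with $c\in L(10\mathbb Z^n+\tau)$. The larger cubes $Q_c:=c+[-4L,4L]^n$ are at least $2L$ apart. Hence there is a real $\varphi\in C^\infty(\X)$ with
\[
\varphi(x)=\int_{[c,x]}(A'-A)\qquad\text{for every $c$ and every } x\in Q_c .
\]
No bound on $\varphi$ will be needed. We set $W:=e^{i\varphi}\chi$.

\emph{The error.} Define
\begin{align*}
\Theta(x,y)&:=\varphi(x)+\int_{[x,y]}(A'-A)-\varphi(y),\\
M(x,y)&:=\big(e^{-i\Theta(x,y)}-1\big)\chi(y)+\big(\chi(y)-\chi(x)\big).
\end{align*}
By \eqref{kernel}, the kernel of $e^{-i\varphi}H'W$ is $e^{-i\Theta}\chi(y)\lambda^AK_{h'}=(M+\chi(x))\lambda^AK_{h'}$. Thus, on $C_c^\infty(\X)$,
\begin{equation}\label{error}
e^{-i\varphi}(H'W-WH)=\Op^A_M(h')+\chi\,\Op^A(h'-h).
\end{equation}
Both operators on the right are quantized with the fixed potential $A$.

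\emph{The size of $M$.} We claim that
\begin{equation}\label{small}
[M]_j<\infty\ \text{ for all } j,\qquad [M]_N\le C/L .
\end{equation}
The term $\chi(y)-\chi(x)$ satisfies these bounds, because each derivative of $\chi$ of positive order is $O(1/L)$. Consider the other term, $(e^{-i\Theta}-1)\chi(y)$. For $|x-y|\ge L$ its modulus is at most $2\le2|x-y|/L$. For $y\notin\supp\chi$ it vanishes with all its derivatives. In the remaining case, $x$ and $y$ lie in the interior of the same cube $Q_c$. Then $\Theta$ is the circulation of $A'-A$ around the triangle with vertices $c,x,y$, and Stokes' theorem gives
\[
\Theta(x,y)=\sum_{j,k}(x-c)_j(y-x)_k\int_0^1ds\int_0^sdt\;b_{jk}\big(c+s(x-c)+t(y-x)\big).
\]
Since $|x-c|\le4\sqrt n\,L$, it follows that
\[
|\Theta|\le CL\|b\|_0\,|x-y|,\qquad\text{and}\qquad
|\partial^\beta\Theta|\le C_\beta L\|b\|_{|\beta|}\ \text{ if } |x-y|\le1 .
\]
Now $L\|b\|_N\le1/L$ and $|e^{-i\Theta}-1|\le|\Theta|$, so the chain and product rules give \eqref{small}.

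\emph{The resolvents.} Apply Lemmas \ref{mult} and \ref{rel} to the two terms in \eqref{error}. Using \eqref{small} and $|h'|_N\le|h|_N+1$, we get
\[
\|(H'W-WH)u\|\le CL^{-1}\|(H-i)u\|,\qquad u\in C_c^\infty(\X).
\]
For such $u$, the function $Wu\in C_c^\infty(\X)$ belongs to the domain of $H'$, and
\[
(WR-R'W)(H-i)u=R'(H'W-WH)u .
\]
Since $\|R'\|\le1$ and $(H-i)C_c^\infty(\X)$ is dense in $L^2(\X)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
Let $\delta:=|h'-h|_N+\|b\|_N^{1/2}$. If $\delta>1/2$, the estimate holds with $C=2$, because both spectra lie on a circle of diameter $1$. Otherwise, Propositions \ref{gauge} and \ref{abstract} give
\[
\dH\big(\sigma(R),\sigma(R')\big)\le 2^{n/2}\,C/L
\]
for every $L\ge2$ with $L\delta\le1$. Take $L=1/\delta$, or let $L\to\infty$ if $\delta=0$.
\end{proof}

By the deduction in Section 2, this completes the proof of Theorem \ref{main}.

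\end{document}
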